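# Adiabatic Passage of Eigenvalues into the Continuous Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** An eigenvalue of a slowly varying Hamiltonian may reach a threshold and disappear into the continuous spectrum. We prove that in the adiabatic limit the state it carried then evolves freely, in norm, whatever the potential does later. No transversality of the crossing and no lower bound on a resonance width are needed, and threshold resonances are allowed. For short range Schrödinger operators in three or more dimensions, the survival probability of a diving bound state therefore tends to zero. For the Dirac operator in an electric pulse we show that exactly $N$ modes create a pair with probability tending to one, where $N$ is the number of levels that dive.

## 1. Introduction and results

### 1.1 General remarks

Let $U_\epsilon(s,s')$ be the propagator of
$$i\epsilon\,\partial_s\psi=H(s)\psi,\qquad 0\le s\le1 .$$
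As $\epsilon\to0$, a spectral subspace protected by a gap is transported along the path [K1, N1]. For an eigenvalue the gap can be dispensed with, provided the eigenprojection depends regularly on $s$ [AE, T]. There are also adiabatic theorems for long lived resonances [AF].

These results do not apply when an eigenvalue reaches the continuous spectrum and ceases to exist. If it later comes out again, one expects to find it empty. The difficulty is that the state enters the continuum with almost no kinetic energy, so it leaves slowly and might be recaptured.

The question first arose for the Dirac equation, where it is the problem of spontaneous pair creation. Nenciu [N2] showed that undercritical fields create no pairs in the adiabatic limit and conjectured that overcritical fields do. In [N3] he treated switching functions that jump across the critical value. Pickl and Dürr [PD] proved pair creation for smooth switching. They consider a compactly supported potential and a single level, which crosses the threshold transversally as a true eigenvalue. Their proof rests on a detailed analysis of generalized eigenfunctions near criticality.

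On the nonrelativistic side, Cornean, Jensen, Knörr and Nenciu [CJKN] proved that the survival probability vanishes in a two-channel model, in which one level is coupled to the Laplacian on $\mathbb R^3$. To our knowledge the statement has remained open for general operators $-\Delta+V(s)$. So has the Dirac problem with threshold resonances, degenerate crossings or arbitrarily many diving levels.

Our method comes from the resonance theory of Costin and Soffer [CS], which builds on [SW] and concerns time independent Hamiltonians. They reduce the dynamics to a Volterra equation and study its Laplace transform. They observe that an integrable kernel, that is, a resolvent which is only Hölder continuous, suffices even at a threshold. They also replace the Fermi golden rule lower bound by the condition that the width is nonzero. We use both ideas for a Volterra equation with slowly varying coefficients.

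### 1.2 Outline of new results

First, we identify the adiabatic limit of the lost state in norm (Theorem 1). The limit is the free evolution. This is stronger than the vanishing of the survival probability.

Second, we assume almost nothing about the crossing. We need one time $s_*$ at which the continuous spectrum contains no eigenvalue or threshold resonance. The earlier times at which a threshold is singular must form a small set, and any countable set will do. After $s_*$ no spectral assumption is made.

Third, we obtain the vanishing of the survival probability for Schrödinger operators in dimension $d\ge3$ (Theorem 2), and we count the pairs created by an overcritical Dirac pulse (Theorem 3).

The new estimate is Proposition 4. It turns conservation of the norm into a Hölder bound for the amplitude emitted at a threshold, and it replaces all spectral analysis near the crossing.

## 2. Main results

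Let $H_0$ be self-adjoint on a Hilbert space $\mathcal H$. Let $w$ be a bounded, injective, self-adjoint operator; in the applications $w=\langle x\rangle^{-\sigma}$. We consider
$$H(s)=H_0+wW(s)w,\qquad k(t)=we^{-itH_0}w .$$
Inner products are antilinear in the first argument, and $\hat Y(E)=\int e^{iEt}Y(t)\,dt$. Constants do not depend on $\epsilon$.

### 2.1 Hypotheses on $H_0$

**(H1)** *Local decay.* There are $\gamma\in[\frac32,2]$, finitely many thresholds $m_j\in\sigma(H_0)$ (possibly none), constants $c_j$ and bounded maps $B_j:\mathcal H\to\mathbb C^{n}$ such that, in operator norm,
$$k(t)=t^{-\gamma}\sum_jc_je^{-im_jt}B_j^*B_j+O(t^{-5/2}),\qquad t\to+\infty .$$

In particular $\|k(t)\|\le C\langle t\rangle^{-3/2}$. Hence
$$R(z)=w(H_0-z)^{-1}w=i\int_0^\infty e^{izt}k(t)\,dt$$
extends to a bounded, norm continuous function on $\operatorname{Im}z\ge0$. The spectral density $\rho(E)=(2\pi)^{-1}\hat k(E)$ is bounded and nonnegative.

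**(H2)** *Density at the thresholds.* There are $c,C,e_0>0$ such that for each $j$ and one choice of sign,
$$\rho(m_j\pm e)\ge c\,e^{\gamma-1}B_j^*B_j-Ce^{3/2},\qquad 0<e\le e_0 .$$

**(H3)** For $z\notin\sigma(H_0)$, the operator $X(z)=w^{-1}(H_0-z)^{-1}w$ is bounded and norm continuous in $z$.

**Conditions on $W$.**

**(W1)** $W(s)$ is bounded and self-adjoint, and is $C^2$ in norm on $[0,1]$.

**(W2)** *One regular time.* At some $s_*\in(0,1)$, the spectrum of $H_*=H(s_*)$ outside $\sigma(H_0)$ consists of finitely many eigenvalues. With $P_*$ their total spectral projection,
$$\sup_{E\in\mathbb R}\ \limsup_{\eta\downarrow0}\ \|w(H_*-E-i\eta)^{-1}(1-P_*)w\|<\infty .$$

Call $s$ *critical* if $1+W(s)R(m_j)$ fails to be invertible for some $j$. The critical times form a closed set $\mathcal C$.

**(W3)** The set $\mathcal C\cap[0,s_*]$ has zero Hausdorff measure of dimension $\gamma/2$.

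**Theorem 1.** *Assume (H1)–(H3) and (W1)–(W3). For $\psi\in\mathcal H$ put*
$$\xi_\epsilon=(1-P_*)\,U_\epsilon(s_*,0)\psi .$$
*Then, as $\epsilon\to0$, uniformly in $s\in[s_*,1]$:*

*(a) $\|U_\epsilon(s,s_*)\xi_\epsilon-e^{-i(s-s_*)H_0/\epsilon}\xi_\epsilon\|\to0$.*

*(b) $\|wU_\epsilon(s,s_*)\xi_\epsilon\|\to0$. In particular $U_\epsilon(s,s_*)\xi_\epsilon\to0$ weakly.*

*(c) Suppose that for a finite set $\Sigma$ and some $p\ge1$,*
$$\|(1+W(s)R(m_j))^{-1}\|\le C\operatorname{dist}(s,\Sigma)^{-p}\quad\text{on }[0,s_*]\setminus\Sigma\text{, for all }j .$$
*If $\psi\in\operatorname{Ran}w$, the quantities in (a) and (b) are $O(\epsilon^{3/(32p+12)})$.*

**Remarks.** (i) Condition (W2) is qualitative. The diving level may have become a resonance of arbitrarily small width.

(ii) Condition (W2) implies $s_*\notin\mathcal C$, because $(1+R(z)W(s_*))^{-1}=1-w(H_*-z)^{-1}wW(s_*)$ stays bounded as $z=m_j+i\eta\to m_j$. If $W$ is real analytic and the $R(m_j)$ are compact, then (W3) and the hypothesis of (c) follow from the analytic Fredholm theorem.

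### 2.2 Sketch of the proof of Theorem 1

We write the solution as a free wave driven by a bounded, localized source. The source acts for a time of order $\epsilon^{-1}$, and the wave is observed for a comparable time. For $\gamma=3/2$, local decay alone therefore bounds the recapture amplitude only by $\epsilon^{-2}\epsilon^{3/2}$, which diverges.

By (H1), the divergence comes from the components of the source at the frequencies $m_j$. Proposition 4 shows that their integrals, suitably rescaled, are uniformly Hölder continuous in $s$. Proposition 5 shows that they are asymptotically constant between critical times. By (W3) they tend to zero. Proposition 7 shows that the source is negligible near $s_*$, which separates emission from recapture.

### 2.3 Further results

**Theorem 2.** *Let $d\ge3$, $\sigma>d/2+2$ and $H(s)=-\Delta+V(s,x)$ on $L^2(\mathbb R^d)$. Assume that $V$ is real and that $s\mapsto\langle x\rangle^{2\sigma}V(s,\cdot)$ is $C^2$ with values in $L^\infty$. Let $Z$ be the set of $s$ at which zero is an eigenvalue or a resonance of $H(s)$. Suppose that $s_*\in(0,1)\setminus Z$ and that $Z\cap[0,s_*]$ has zero Hausdorff measure of dimension $d/4$. Then Theorem 1 applies.*

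*Let $\psi$ be an eigenvector of $H(0)$ with eigenvalue $E_0<0$. Suppose this level has dived by time $s_*$, in the following sense: there is a continuous $\mu:[0,s_*]\to(-\infty,0)$ such that $\mu(s)\notin\sigma(H(s))$, $\mu(0)<E_0$, and $H(s_*)$ has no eigenvalue in $(\mu(s_*),0)$. Then*
$$\lim_{\epsilon\to0}\langle\varphi,U_\epsilon(s,0)\psi\rangle=0\qquad\text{for all }\varphi\in L^2,\ s\in[s_*,1].$$
*If $H(s_*)$ has no eigenvalues at all, this holds for every $\psi\in L^2$.*

For $d\ge5$ the condition on the size of $Z$ is automatic.

Next let $H_0=-i\alpha\cdot\nabla+\beta$ on $L^2(\mathbb R^3;\mathbb C^4)$, and let $P_\pm$ be its projections on positive and negative energies. Let $v$ be continuous with $0\le v(x)\le C\langle x\rangle^{-16}$. For $-1\le E\le1$ put
$$K(E)=v^{1/2}(H_0-E)^{-1}v^{1/2},$$
defined at $E=\pm1$ as a limit. Let $\lambda_1\le\lambda_2\le\dots$ be the reciprocals of the positive eigenvalues of $K(-1)$, with multiplicity. These are the couplings at which a level of $H_0-\lambda v$ reaches the lower continuum.

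**Theorem 3.** *Let $H(s)=H_0-\lambda(s)v$, where $\lambda\in C^2[0,1]$ and $\lambda(0)=\lambda(1)=0$. Assume that $\lambda$ is strictly increasing on $[0,\bar s]$ and strictly decreasing on $[\bar s,1]$, and that $\lambda(\bar s)$ is none of the $\lambda_l$. Let $N=\#\{l:\lambda_l<\lambda(\bar s)\}$. Then the first $N$ singular values of*
$$P_-U_\epsilon(1,0)P_+$$
*tend to $1$ as $\epsilon\to0$, and the next one tends to $0$.*

The squares of these singular values are the pair creation probabilities of the individual modes. The case $N=0$ is the undercritical result of [N2].

## 3. Decomposition and isolation of the continuum component

It suffices to prove Theorem 1 for $\psi=w\psi_0$ with $\|\psi\|\le1$, since $\operatorname{Ran}w$ is dense and the propagators are unitary. We use the fast time $t=s/\epsilon\in[0,T]$, where $T=1/\epsilon$, and we put $t_*=s_*/\epsilon$. A function of $s$ that appears in a formula in $t$ is evaluated at $s=\epsilon t$.

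Surround the eigenvalues in (W2) by small circles whose discs do not meet $\sigma(H_0)$. For $s$ near $s_*$ these circles define a spectral projection $P(s)$ of $H(s)$, with $P(s_*)=P_*$. The resolvent identity and (H3) give
$$P(s)=wS(s)w,\qquad S(s)=\frac1{2\pi i}\oint X(z)W(s)\big(1+R(z)W(s)\big)^{-1}X(\bar z)^*\,dz .$$
Thus $S$ is a $C^2$ family of bounded operators.

Choose a smooth $\theta$ with $0\le\theta\le1$, supported in a small neighborhood of $s_*$ and equal to $1$ on an open interval $J\ni s_*$. Set
$$u(t)=(1-\theta P)\,U_\epsilon(\epsilon t,0)\psi,\qquad f=wu .$$
Then $\|u\|\le1$, $u(0)=\psi$ and $u(t_*)=\xi_\epsilon$. Since $P$ commutes with $H$,
$$\partial_t\big(e^{itH_0}u\big)=-ie^{itH_0}wG,\tag{1}$$
where
$$G=Wf+\epsilon r,\qquad r=-i(\theta S)'\,wU_\epsilon(\epsilon t,0)\psi .\tag{2}$$
This is a direct computation for data in the domain of $H_0$, and its integrated form extends to all data by continuity. Both $G$ and $r$ are bounded, uniformly in $t$ and $\epsilon$.

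Extend $G$ by zero outside $[0,T]$. Integrating (1) gives the Volterra equation
$$f(t)=k(t)\psi_0+(\mathcal KG)(t),\qquad(\mathcal KG)(t)=-i\int_{-\infty}^tk(t-t')G(t')\,dt',\tag{3}$$
for $0\le t\le T$. The operator $\mathcal K$ is the Fourier multiplier $-R(E)$.

We shall use two consequences of (H1). The first is
$$\int_0^\infty\min(1,\epsilon\tau)\,\|k(\tau)\|\,d\tau\le C\epsilon^{1/2}.\tag{4}$$
The second is Kato's smoothing identity [K2]. For compactly supported $Y\in L^2(\mathbb R;\mathcal H)$, Plancherel's theorem gives
$$\Big\|\int e^{itH_0}wY(t)\,dt\Big\|^2=\int\langle\hat Y(E),\rho(E)\hat Y(E)\rangle\,dE\le C\|Y\|_{L^2}^2 .\tag{5}$$

## 4. General case

### 4.1 Definition of the threshold amplitudes

The following bound does not use the form (2) of the source, or any slowness.

**Proposition 4.** *Let $u$ be any solution of (1) on $[t_0,t_1]$ with $\|u\|\le1$ and $\|G\|\le M$. Then*
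$$\Big|\int_{t_0}^{t_1}e^{im_jt}B_jG(t)\,dt\Big|\le C\,(t_1-t_0)^{\gamma/2},$$
*where $C$ depends only on $M$, $H_0$ and $w$.*

*Proof.* Drop the index $j$ and put $\tau=t_1-t_0$. For $\tau\le1/e_0$ the bound is trivial, because $\gamma/2\le1$. Otherwise let $I=[\frac1{2\tau},\frac1\tau]$ and, with the sign from (H2), define
$$\omega(t)=2\tau\int_Ie^{\pm ie(t-t_0)}\,de .$$
On $[t_0,t_1]$ we have $\operatorname{Re}\omega\ge\cos1>\frac12$ and $|\omega'|\le1/\tau$. So $1/\omega$ has supremum and total variation bounded by an absolute constant.

Let $Y=G/\omega$ on $[t_0,t_1]$ and $Y=0$ elsewhere. By (1) and an integration by parts,
$$\Big\|\int e^{itH_0}wY\,dt\Big\|=\Big\|\int_{t_0}^{t_1}\omega^{-1}\,\partial_t(e^{itH_0}u)\,dt\Big\|\le C .$$
In (5) we keep only the energies $m\pm e$ with $e\in I$, which is allowed since $\rho\ge0$. By (H2),
$$\tau^{1-\gamma}\int_I|B\hat Y(m\pm e)|^2\,de\le C+C\tau^{-3/2}\|Y\|_{L^2}^2\le C .$$
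The choice of $\omega$ gives
$$\int_{t_0}^{t_1}e^{imt}BG\,dt=2\tau\int_Ie^{\mp iet_0}B\hat Y(m\pm e)\,de .$$
By the Cauchy–Schwarz inequality this is at most $C\tau^{1/2}\tau^{(\gamma-1)/2}$ in modulus. $\square$

For the source (2), define the *threshold amplitudes*
$$F_j(s)=\epsilon^{\gamma/2}\int_0^{s/\epsilon}e^{im_jt}B_jG(t)\,dt .$$
Then $F_j(0)=0$, and Proposition 4 gives, uniformly in $\epsilon$,
$$|F_j(b)-F_j(a)|\le C|b-a|^{\gamma/2},\qquad a,b\in[0,1].\tag{6}$$

### 4.2 Vanishing of the threshold amplitudes

**Proposition 5.** *Suppose $\|(1+W(s)R(m_j))^{-1}\|\le M$ on $[a,b]$, where $M\ge1$. Then for $0<\eta<1$,*
$$|F_j(b)-F_j(a)|\le C\eta^{3/4}+C\epsilon^{1/4}\big(M\eta^{-1}+M^2\big).$$

*Proof.* Drop the index $j$. By (6) we may assume $b-a>2\eta$. Let $\phi$ be the trapezoidal function which vanishes outside $[a,b]$ and equals $1$ on $[a+\eta,b-\eta]$. Integrating by parts and using (6),
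$$\int\phi\,dF=F(b)-F(a)+O(\eta^{3/4}).$$

Put $L(s)=\phi(s)B(1+W(s)R(m))^{-1}$, extended by zero. The supremum norms and Lipschitz constants of $L$ and $LW$ are at most $C\ell$, where $\ell=M\eta^{-1}+M^2$.

Insert (3) into (2), multiply by $Le^{imt}$ and integrate. The terms with $k(t)\psi_0$ and $\epsilon r$ contribute $O(\ell)$, so
$$\int L(\epsilon t)e^{imt}G(t)\,dt=\int_0^T\Big[-i\int_0^\infty(LW)(\epsilon t+\epsilon\tau)\,e^{im\tau}k(\tau)\,d\tau\Big]e^{imt}G(t)\,dt+O(\ell).$$
By (4), the bracket equals $-(LW)(\epsilon t)R(m)+O(\ell\epsilon^{1/2})$. Since $L(1+WR(m))=\phi B$, we obtain
$$\int\phi(\epsilon t)\,e^{imt}BG(t)\,dt=O(\ell\epsilon^{-1/2}).$$
Multiplying by $\epsilon^{\gamma/2}\le\epsilon^{3/4}$ gives $\int\phi\,dF=O(\ell\epsilon^{1/4})$. $\square$

**Corollary 6.** *The quantity $\delta_\epsilon=\sum_j\sup_{[0,s_*]}|F_j|$ tends to zero. Under the hypothesis of Theorem 1(c), it is $O(\epsilon^{3/(32p+12)})$.*

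*Proof.* Fix $\kappa>0$. By (W3) and compactness, $\mathcal C\cap[0,s_*]$ is covered by finitely many open intervals $I_l$ with $\sum|I_l|^{\gamma/2}<\kappa$. We may merge overlapping intervals, since $\gamma/2\le1$. By (6), they contribute at most $C\kappa$ to any $F_j(s)$.

The rest of $[0,s_*]$ is a finite union of closed intervals without critical times. On these, Proposition 5 with $\eta=\epsilon^{1/8}$ shows that the increments of $F_j$ tend to zero uniformly. Hence $\limsup\delta_\epsilon\le C\kappa$, and $\kappa$ is arbitrary.

For the rate, remove the $\eta$-neighborhood of $\Sigma$ and take $M=C\eta^{-p}$. This gives $\delta_\epsilon\le C\eta^{3/4}+C\epsilon^{1/4}\eta^{-2p}$. Choose $\eta=\epsilon^{1/(8p+3)}$. $\square$

### 4.3 Local decay near the regular time

**Proposition 7.** *If $J$ is small enough, then $\|\chi(\epsilon t)f\|_{L^2(\mathbb R;\mathcal H)}\le C_\chi\epsilon^{1/4}$ for every $\chi\in C_0^\infty(J)$.*

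*Proof.* We first move the remaining eigenvalues off the real axis, a device used for instance in [B]. For $\epsilon t\in J$ we have $wSf=Pu=0$, hence $Sf=0$. Therefore
$$G=\tilde Wf+\epsilon r\quad\text{for }\epsilon t\in J,\qquad\tilde W=W-iS .\tag{7}$$

Put $\tilde W_*=\tilde W(s_*)$. The operator $H_0+w\tilde W_*w=H_*-iP_*$ has, for $\operatorname{Im}z>0$, the resolvent
$$\tilde R(z)=(H_*-z)^{-1}(1-P_*)+(H_*-i-z)^{-1}P_* .$$
The last term has norm at most $1$. The resolvent identity gives
$$\big(1-w\tilde R(z)w\tilde W_*\big)\big(1+R(z)\tilde W_*\big)=1 .$$
Letting $z$ tend to the real axis and using (W2), we find
$$\|x\|\le C_0\|(1+R(E)\tilde W_*)x\|,\qquad x\in\mathcal H,\ E\in\mathbb R .$$
By Plancherel's theorem, $\|h\|_{L^2}\le C_0\|h-\mathcal K\tilde W_*h\|_{L^2}$ for all $h\in L^2(\mathbb R;\mathcal H)$.

Shrink $J$ so that $C_0\|\mathcal K\|\sup_J\|\tilde W-\tilde W_*\|\le\frac12$. Then
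$$\|h\|_{L^2}\le2C_0\|h-\mathcal K\tilde Wh\|_{L^2}\qquad\text{whenever }\operatorname{supp}h\subset J/\epsilon .\tag{8}$$

Take $\chi_1\in C_0^\infty(J)$ equal to $1$ near $\operatorname{supp}\chi$, and let $h=\chi f$. By (3) and (7),
$$h-\mathcal K\tilde Wh=\chi k\psi_0+\epsilon\mathcal K\chi r+[\chi,\mathcal K]\chi_1G+\chi\mathcal K(1-\chi_1)G .$$
The first two terms have $L^2$ norms $O(\epsilon)$ and $O(\epsilon^{1/2})$. By (4) and Young's inequality, the third has norm at most
$$C\epsilon^{1/2}\|\chi_1G\|_{L^2}\le C\epsilon^{1/2}\|\chi_1f\|_{L^2}+C\epsilon .$$

In the fourth term the two time variables differ by at least $c/\epsilon$. So (H1) gives, for $s=\epsilon t\in\operatorname{supp}\chi$,
$$\big(\mathcal K(1-\chi_1)G\big)(t)=-i\epsilon^{\gamma/2}\sum_jc_je^{-im_jt}B_j^*\int_0^s\frac{1-\chi_1(s')}{(s-s')^\gamma}\,dF_j(s')+O(\epsilon^{3/2}).$$
The integrand is smooth with bounded derivative, and $F_j$ is bounded by (6). An integration by parts shows that the right side is $O(\epsilon^{3/4})$. The fourth term therefore has $L^2$ norm $O(\epsilon^{1/4})$.

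Now (8) yields
$$\|\chi f\|_{L^2}\le C\epsilon^{1/4}+C\epsilon^{1/2}\|\chi_1f\|_{L^2}.\tag{9}$$
The trivial bound $\|\chi_1f\|_{L^2}\le C\epsilon^{-1/2}$ shows that $\|\chi f\|_{L^2}=O(1)$ for every $\chi\in C_0^\infty(J)$. In particular this holds for $\chi_1$, and a second use of (9) finishes the proof. $\square$

### 4.4 Proof of Theorem 1

Fix $s_1\in J$ with $s_1<s_*$, put $t_1=s_1/\epsilon$, and consider the free wave
$$y(t)=e^{-i(t-t_1)H_0}u(t_1).$$
By (2) and Proposition 7, $\|G\|_{L^2(t_1,t_*)}=O(\epsilon^{1/4})$. Hence (1) and (5) give
$$\|\xi_\epsilon-y(t_*)\|\le C\epsilon^{1/4}.\tag{10}$$

For $t_*\le t\le T$, integrating (1) over $[0,t_1]$ gives
$$wy(t)=k(t)\psi_0-i\int_0^{t_1}k(t-t')G(t')\,dt' .$$
Here $t-t'\ge(s_*-s_1)/\epsilon$. By (H1),
$$wy(t)=-i\epsilon^{\gamma/2}\sum_jc_je^{-im_jt}B_j^*a_j(\epsilon t)+O(\epsilon^{3/2}),\qquad a_j(s)=\int_0^{s_1}\frac{dF_j(s')}{(s-s')^\gamma}.\tag{11}$$
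An integration by parts shows that $|a_j|+|a_j'|\le C\delta_\epsilon$ on $[s_*,1]$.

Let $\varphi(t)$ be any normalized solution of $i\partial_t\varphi=H(\epsilon t)\varphi$ on $[t_*,T]$. It satisfies (1) with the bounded source $G^\varphi=Ww\varphi$. By Proposition 4, the functions
$$F_j^\varphi(s)=\epsilon^{\gamma/2}\int_{t_*}^{s/\epsilon}e^{im_jt}B_jG^\varphi\,dt$$
are bounded, uniformly in $\epsilon$ and $\varphi$. Moreover $\partial_t\langle\varphi,y\rangle=i\langle G^\varphi,wy\rangle$. So (11) gives, with $s=\epsilon t$,
$$\langle\varphi(t),y(t)\rangle-\langle\varphi(t_*),y(t_*)\rangle=\sum_jc_j\int_{s_*}^s\langle dF_j^\varphi,a_j\rangle+O(\epsilon^{1/2}).$$
After one more integration by parts, the right side is $O(\delta_\epsilon+\epsilon^{1/2})$.

The left side equals $\langle\varphi(t),\,y(t)-U_\epsilon(s,s_*)y(t_*)\rangle$, and $\varphi(t)$ is an arbitrary unit vector. Therefore
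$$\|y(t)-U_\epsilon(s,s_*)y(t_*)\|\le C(\delta_\epsilon+\epsilon^{1/2}).\tag{12}$$

By (10) and (12), the quantity in (a) is $O(\delta_\epsilon+\epsilon^{1/4})$. The same bound holds in (b), since $\|wy(t)\|=O(\epsilon^{3/4})$ by (11). Weak convergence follows because $\operatorname{Ran}w$ is dense. Corollary 6 now gives (a), (b) and (c). $\square$

## 5. Schrödinger and Dirac operators

We use the adiabatic theorem with a gap in the following form [N1, N2].

**(AT)** Assume (W1). Let $\mu$ be continuous and real on $[a,b]$, with $\mu(s)\notin\sigma(H(s))$, and put $E_\mu(s)=\mathbf 1_{(\mu(s),\infty)}(H(s))$. Then
$$\|U_\epsilon(b,a)E_\mu(a)U_\epsilon(a,b)-E_\mu(b)\|=O(\epsilon).$$

In both applications (H3) holds, because $(H_0-z)^{-1}$ is a Fourier multiplier whose symbol has bounded derivatives of all orders.

### 5.1 Proof of Theorem 2

Take $w=\langle x\rangle^{-\sigma}$ and $W=w^{-2}V$. The kernel of $k(t)$ is
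$$(4\pi it)^{-d/2}\,w(x)\,e^{i|x-y|^2/4t}\,w(y).$$
Put $Bg=\int wg$. Since $\langle x\rangle^2w\in L^2$, we have in Hilbert–Schmidt norm
$$k(t)=(4\pi it)^{-d/2}B^*B+O(t^{-d/2-1}).$$
For $E>0$, the kernel of $\rho(E)$ is $C_dE^{d/2-1}w(x)w(y)$ times the mean of $\cos(\sqrt E\,\nu\cdot(x-y))$ over unit vectors $\nu$, where $C_d>0$. Hence
$$\rho(E)=C_dE^{d/2-1}B^*B+O(E^{d/2}).$$
This proves (H1) and (H2) for $d=3,4$, with $\gamma=d/2$ and the single threshold $0$. For $d\ge5$ they hold with no thresholds.

By the usual definition of zero eigenvalues and resonances [JK], $Z$ is the set where $1+W(s)R(0)$ is not invertible. So (W3) holds.

To check (W2), we use the following standard facts [A]: $R(z)$ is compact, it tends to zero as $|z|\to\infty$, and $1+R(E)W$ is invertible for $E>0$. At $s_*$ this operator is also invertible at $E=0$. Thus the negative eigenvalues of $H_*$ are finite in number, and
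$$w(H_*-z)^{-1}w=(1+R(z)W(s_*))^{-1}R(z)$$
is bounded outside small discs around them. Inside those discs $(H_*-z)^{-1}(1-P_*)$ is holomorphic. This gives (W2).

For the diving level we have $E_\mu(0)\psi=\psi$ and $P_*=1-E_\mu(s_*)$. By (AT), $U_\epsilon(s_*,0)\psi=\xi_\epsilon+O(\epsilon)$, and Theorem 1(b) applies. If $H_*$ has no eigenvalues, then $P_*=0$ and no use of (AT) is needed. $\square$

### 5.2 The hypotheses for the Dirac operator

Take $w=\langle x\rangle^{-8}$. For $g\in L^2$, let $\tilde g$ be the spatial Fourier transform of $wg$. Its norms in $H^8$ and in $C^6$ are at most $C\|g\|$. Let $\Lambda_\pm(p)$ be the symbols of $P_\pm$. Then
$$\langle g_1,k(t)g_2\rangle=\sum_\pm\int e^{\mp it\langle p\rangle}\langle\tilde g_1(p),\Lambda_\pm(p)\tilde g_2(p)\rangle\,dp .$$

Split the integral with a smooth cutoff near $p=0$. Away from the origin $|\nabla\langle p\rangle|\ge c$, and three integrations by parts give $O(t^{-3})\|g_1\|\|g_2\|$. Near the origin we apply stationary phase [Hö, Theorem 7.7.5]. This proves (H1) with
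$$\gamma=\tfrac32,\qquad m_\pm=\pm1,\qquad B_\pm g=\Lambda_\pm(0)\tilde g(0).$$

For $E=\pm(1+e)$ with $e>0$, the quantity $\langle g,\rho(E)g\rangle$ is $4\pi|E|\sqrt{E^2-1}$ times the mean of $|\Lambda_\pm(p)\tilde g(p)|^2$ over the sphere $|p|^2=E^2-1$. This mean is $|B_\pm g|^2+O(e)\|g\|^2$, because the linear Taylor term averages to zero. So (H2) holds.

For $H_0-\lambda v$ we use three known facts:

- There are no eigenvalues with $|E|>1$ [BG].
- The weighted resolvent consequently has continuous boundary values for $|E|>1$ [BH].
- For a continuous potential with our decay, these boundary values are bounded uniformly for large $|E|$ [EGG].

As in Section 5.1, it follows that (W2) holds at every noncritical time in $(0,1)$.

A time is critical exactly when $1/\lambda(s)$ is an eigenvalue of $K(1)$ or $K(-1)$. These operators are compact and $\lambda$ is strictly monotone on $[0,\bar s]$. So $[0,\bar s]$ contains finitely many critical times, and (W3) holds for $s_*\le\bar s$.

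### 5.3 Proof of Theorem 3

We write $U$ for $U_\epsilon$, and $A\approx A'$ if $\|A-A'\|\to0$. Put $\Pi(s)=\mathbf 1_{(-1,\infty)}(H(s))$, so that $\Pi(0)=\Pi(1)=P_+$.

*Step 1: the diving levels.* Let $\kappa_1(E)\ge\kappa_2(E)\ge\dots$ be the positive eigenvalues of $K(E)$, completed by zeros. They are continuous on $[-1,1]$. Since $K'(E)=v^{1/2}(H_0-E)^{-2}v^{1/2}$, the min-max principle shows that they are nondecreasing, and strictly increasing where positive. By the Birman–Schwinger principle, $H_0-\lambda v$ has
$$\#\{l:\kappa_l(-1)<1/\lambda<\kappa_l(\mu)\}$$
eigenvalues in $(-1,\mu)$. Also, $\mu\in(-1,1)$ is an eigenvalue exactly when $\kappa_l(\mu)=1/\lambda$ for some $l$.

Consider the times in $(0,\bar s)$ at which $\lambda(s)$ equals one of the $\lambda_l$. Let $n_i$ be the multiplicity at the $i$-th such time, so that $\sum n_i=N$. By the counting formula, we can enclose these times in disjoint intervals $[a_i,b_i]\subset(0,\bar s)$ and choose constants $\mu_i$ slightly above $-1$ so that:

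- $\mu_i\notin\sigma(H(s))$ for $s\in[a_i,b_i]$;
- $H(a_i)$ has exactly $n_i$ eigenvalues in $(-1,\mu_i)$, with total projection $Q_i$;
- $H(b_i)$ has no eigenvalue in $(-1,\mu_i)$, and $b_i$ is not critical.

On the complementary closed intervals of $[0,\bar s]$ there is a uniform gap above $-1$, so (AT) transports $\Pi(s)$. On $[a_i,b_i]$, (AT) transports $E_{\mu_i}$, and
$$\Pi(a_i)=E_{\mu_i}(a_i)+Q_i,\qquad\Pi(b_i)=E_{\mu_i}(b_i).$$
Combining the intervals in order gives
$$U(\bar s,0)P_+U(0,\bar s)\approx\Pi(\bar s)+\sum_iU(\bar s,a_i)Q_iU(a_i,\bar s).\tag{13}$$
The left side has norm $1$, and the terms on the right are orthogonal projections. Their pairwise products must therefore tend to zero.

The same argument, run backwards from $s=1$, shows that $U(\bar s,1)P_+U(1,\bar s)$ equals $\Pi(\bar s)$ plus a nonnegative operator, up to $o(1)$. Hence
$$P_-U(1,\bar s)\Pi(\bar s)\approx0 .\tag{14}$$

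*Step 2: the dived states do not return.* Let $\psi\in\operatorname{Ran}Q_i$ and $\zeta_\epsilon=U(b_i,a_i)\psi$. By (AT), $E_{\mu_i}(b_i)\zeta_\epsilon\to0$. All eigenvalues of $H(b_i)$ in the gap lie above $\mu_i$. So Theorem 1, applied on $[a_i,1]$ with $s_*=b_i$, has $\xi_\epsilon=\zeta_\epsilon+o(1)$. It gives
$$\zeta_\epsilon\to0\ \text{ weakly},\qquad U(1,a_i)\psi=e^{-i(1-b_i)H_0/\epsilon}\zeta_\epsilon+o(1).$$

The difference $E_{\mu_i}(b_i)-P_+$ is compact. Indeed, up to a constant factor it is the norm convergent integral
$$\int_{\operatorname{Re}z=\mu_i}(H(b_i)-z)^{-1}v\,(H_0-z)^{-1}\,dz$$
of compact operators. Thus $P_+\zeta_\epsilon\to0$. The free evolution commutes with $P_+$, and $Q_i$ has finite rank, so
$$P_+U(1,a_i)Q_i\approx0 .\tag{15}$$

*Step 3: conclusion.* Let $A=P_-U(1,0)P_+$. By (13), (14) and (15),
$$AA^*\approx\sum_iU(1,a_i)Q_iU(a_i,1).$$
The summands are asymptotically orthogonal projections of ranks $n_i$. So $AA^*$ is within $o(1)$ of a projection of rank $N$, and the min-max principle gives the theorem. $\square$

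### 5.4 Remarks on applications

The vector $\xi_\epsilon$ depends only on $W$ restricted to $[0,s_*]$, and the proof of (12) uses only a bound on $\|W\|$ after $s_*$. Theorem 1 therefore remains true if $W$ is replaced on $(s_*,1]$ by any uniformly bounded continuous self-adjoint family, even one that depends on $\epsilon$. No localized control acting for a time of order $1/\epsilon$ can recover the state.

We have not optimized the decay assumed of the potentials or the exponent in Theorem 1(c). Dimensions one and two and Coulomb tails are not treated. Neither is a level that only touches the threshold and returns without entering the continuum. For that case the physics literature [SP] predicts a survival probability strictly between $0$ and $1$.
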